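\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\epf}{\ensuremath{\diamondsuit}}
\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}

\title{On the theorem of Ellia and Franco in codimension two.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hartshorne's conjecture (\cite{Ha}) predicts that a smooth subvariety of $\PP^n(\CC)$ whose dimension exceeds $2n/3$ is a complete intersection. In codimension two, Serre's construction turns this into a splitting problem for rank two bundles, and the conclusion is expected already for fourfolds in $\PP^6$ and for subcanonical threefolds in $\PP^5$. Such a variety $X$ has three basic invariants: its degree $d$, the least degree $s$ of a hypersurface containing it, and the integer $e$ with $\omega_X\simeq\oc_X(e)$.

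The work of Ran (\cite{Ran}), Ballico--Chiantini (\cite{BC}) and Holme--Schneider (\cite{HS}) settles the question when one of these invariants is small. Ellia and Franco (\cite{EF}) extended the known ranges to $s\leq5$ and to $d\leq73$ in $\PP^6$, and to $s\leq4$ in $\PP^5$. They attach to $X$ a non-reduced subscheme $Z$ and exclude one by one the possible components of its support, using Zak's theorems and a study of multiple structures. For the degree bound they start from eight cases left open by the computer-aided work \cite{HS}.

The shortest treatment of the bounds on $s$ that we know is due to Ellia, Franco and Gruson (\cite{EFG}, see also \cite{EF2}), who reach $s\leq n$. Its main tool is a short positivity lemma, but to conclude it quotes Ran's theorem, together with \cite{HS} for $n=6$, and with \cite{BC}, \cite{Ma} and \cite{EF} itself for $n=5$. For the degree bound we know of no proof besides the original one.

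This note proves all three statements of \cite{EF} by a single short argument (see Theorems \ref{thm}, \ref{P5} and \ref{thm2}):

\begin{theorem}
\label{main}
A smooth fourfold in $\PP^6$ is a complete intersection whenever $s\leq6$ or $d\leq73$.
\par
A smooth subcanonical threefold in $\PP^5$ is a complete intersection whenever $s\leq4$.
\end{theorem}

The case $n=s=6$, known from \cite{EF2} and \cite{EFG}, comes at no extra cost. We do not reprove the case $n=s=5$ of those papers.

The main observation is that all one needs to know about $Z$ is that $\deg Z\geq4$ when the bundle associated to $X$ is not stable, and that this can be seen without looking at the support of $Z$. Project $Z$ onto $\PP^{n-2}$. The trace splits one line bundle off the direct image of $\oc_Z$, and duality splits off another. In degree at most three this determines the direct image, and one finds a fibre which cannot be embedded by the two remaining coordinates.

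The other two ingredients are borrowed, and we prove them in full. The first is the positivity lemma of \cite{EFG}. The second, used as in \cite{HS} when the discriminant is negative, is Schwarzenberger's integrality condition; one Euler characteristic is enough in each dimension, and it is handled by hand. Thus the results of \cite{Ran}, \cite{BC}, \cite{HS}, \cite{Ma} and Zak's theorems are no longer needed, and the eight special cases disappear. Besides Riemann--Roch and duality, we quote only the three classical facts stated in the next section.

\section{Generalities.}

\emph{Notations.}
\par
The ground field is $\CC$. Throughout, $n\in\{5,6\}$ and $X\subset\PP^n$ is a smooth subvariety of codimension two with $\omega_X\simeq\oc_X(e)$. Its normal bundle is $N$, and $c=e+n+1$. We use the following facts.

\begin{itemize}
\item[(A)] (Barth--Larsen, \cite{Ba1}, \cite{La}.) The Picard group of a smooth fourfold in $\PP^6$ is generated by $\oc(1)$. So the assumption on $\omega_X$ is no restriction for $n=6$.

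\item[(B)] (Serre's construction, \cite[Ch.~I, \S5]{OSS}.) There is a rank two bundle $E$ on $\PP^n$ with $c_1(E)=c$, $c_2(E)=d$, $E|_X\simeq N$, and an exact sequence
\begin{equation}
\label{eq:serre}
0\to\oc\to E\to\ic_X(c)\to0.
\end{equation}
If $E$ splits, then $X$ is a complete intersection.

\item[(C)] (Schwarzenberger--Barth, \cite{Ba2}; see also \cite[Ch.~II]{OSS}.) A stable rank two bundle on $\PP^n$ has negative discriminant. Explicitly, if $G$ has rank two, $c_1(G)\in\{0,-1\}$ and $H^0(G)=0$, then $c_1(G)^2-4c_2(G)<0$.
\end{itemize}

We put
$$
a=c_1(E(-1))=c-2,\qquad b=c_2(E(-1))=d-c+1,\qquad m=s-1.
$$
The discriminant $\Delta=c^2-4d=a^2-4b$ is the same for all twists of $E$. Finally we put $z=c_2(E(s-c))$, so that
\begin{equation}
\label{eq:z}
z=d-s(c-s)=m^2-am+b,\qquad 4z=(c-2s)^2-\Delta.
\end{equation}
The bundle $V=N(-1)$ is a quotient of $T_{\PP^n}(-1)|_X$, hence is globally generated. In particular $a\geq0$.
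\bigskip

The next lemma and its proof are those of Ellia, Franco and Gruson (\cite[\S1]{EFG}).

\begin{lemma}
\label{pos}
Let $(t,w)$ be either of the pairs $(m,z)$, $(a,b)$. Then
$$
w\leq t^2,\qquad (a+t)w\leq t^3.
$$
If $n=6$ and $w\geq0$, then also $w+a\sqrt w\leq t^2$.
\end{lemma}

\textbf{Proof.}
For both pairs $w=t^2-at+b$. We first check that $V^\vee(t)\simeq V(t-a)$ has a non-zero section. For $t=a$ this holds because $V$ is globally generated. For $t=m$, a non-zero form of degree $s$ vanishing on $X$ induces a section of $(\ic_X/\ic_X^2)(s)=V^\vee(m)$. If this section were zero, all the partial derivatives of the form would vanish on $X$, against the minimality of $s$.

Let $\PP(V)\to X$ be the bundle of rank one quotients of $V$, with tautological class $\xi$, and let $h$ be the pull-back of the hyperplane class. We have
$$
\xi^2=ah\xi-bh^2,\qquad h^{n-1}=0,\qquad \xi h^{n-2}=d.
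$$
Our section defines an effective divisor $D$ of class $\xi+(t-a)h$. Since $\xi$ and $h$ are base point free, the numbers
$$
u_i=\frac1d\,D\cdot\xi^ih^{n-2-i},\qquad 0\leq i\leq n-2,
$$
are non-negative. They satisfy $u_0=1$, $u_1=t$ and $u_{i+2}=au_{i+1}-bu_i$. Substituting $b=at-(t^2-w)$, we find
$$
u_2=t^2-w,\qquad u_3=t^3-(a+t)w,
$$
and, for $n=6$, $u_4=(t^2-w)^2-a^2w$. The three inequalities follow. \epf

\begin{corollary}
\label{segre}
Assume $\Delta<0$. Then $-\Delta\leq a^2$, and $-\Delta<0.53\,a^2$ if $n=6$.
\end{corollary}

\textbf{Proof.}
We have $-\Delta=4b-a^2$, so $b>0$. Apply the lemma to $(a,b)$. The first inequality gives $a>0$, and the second then gives $2b\leq a^2$, that is $-\Delta\leq a^2$. For $n=6$, the inequality $b+a\sqrt b\leq a^2$ gives $2\sqrt b\leq(\sqrt5-1)a$. Hence $-\Delta\leq(5-2\sqrt5)a^2<0.53\,a^2$. \epf

\begin{remark}
The inequality $z\leq m^2$ goes back to Ellingsrud and Peskine (\cite{EP}), and the next one first appeared in \cite{EF2}. For the pair $(a,b)$ the $u_i$ are the Segre classes of $N(-1)$, whose positivity was used in \cite{HS}.
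\end{remark}

\section{Fourfolds in $\PP^6$ on hypersurfaces of degree at most six.}

\subsection{Preliminaries}

\begin{notations}
\label{not}
From now on $X$ is assumed not to be a complete intersection. Until \S\ref{concl} we still allow $n=5$, for use in Section \ref{secP5}.
\end{notations}

\begin{lemma}
\label{Z}
\begin{enumerate}
\item If $\Delta\geq0$, then $2s\leq c$.
\item If $2s\leq c$, then $E(s-c)$ has a section whose zero scheme $Z$ is non-empty, of pure codimension two and of degree $z$.
\end{enumerate}
\end{lemma}

\textbf{Proof.}
By (\ref{eq:serre}), $H^0(E(k-c))\simeq H^0(\ic_X(k))$ for every $k<c$.

1) Take $k=\lfloor c/2\rfloor$, which is less than $c$ because $c=a+2\geq2$. The first Chern class of $E(k-c)$ is $0$ or $-1$, so this bundle has a non-zero section by (C). Hence $s\leq k$.

2) Since $s<c$, the bundle $E(s-c)$ has a non-zero section while $E(s-c-1)$ has none. This section therefore does not vanish on a hypersurface. If it vanished nowhere, $E$ would be an extension of line bundles on $\PP^n$ and would split, which (B) excludes. So its zero scheme has pure codimension two, and its degree is $c_2(E(s-c))=z$. \epf
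\bigskip

To exploit Lemma \ref{pos} we need lower bounds for $z$ and $a$. They will come from two statements, one for each sign of $\Delta$:
\begin{itemize}
\item $Z$ cannot have degree less than four,
\item on $\PP^6$, a negative discriminant cannot exceed $-71$.
\end{itemize}

\subsection{$Z$ cannot have degree less than four.}

\begin{proposition}
\label{four}
Let $F$ be a rank two bundle on $\PP^n$ with $c_1(F)\leq0$. If a section of $F$ has a non-empty zero scheme $Z$ of codimension two, then $\deg Z\geq4$.
\end{proposition}

\textbf{Proof.}
The scheme $Z$ is a local complete intersection with $\omega_Z\simeq\oc_Z(c_1(F)-n-1)$. Choose coordinates such that the line $x_0=\dots=x_{n-2}=0$ misses $Z$, and let $\pi:Z\to\PP^{n-2}$ be the projection from this line. It is finite, and it is flat because $Z$ is Cohen--Macaulay of pure dimension $n-2$. So $\ac=\pi_*\oc_Z$ is a locally free algebra of rank $\deg Z$ on $\PP^{n-2}$. Duality for the finite morphism $\pi$ (\cite[Ch.~III, Ex.~6.10 and 7.2]{AG}) gives $\pi_*\omega_Z\simeq\ac^\vee(-n+1)$, that is
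\begin{equation}
\label{eq:dual}
\ac\simeq\ac^\vee(r),\qquad\mbox{where } r=2-c_1(F)>0.
\end{equation}

We have $\ac=\oc\oplus\ac_0$, where $\oc$ is generated by the unit and $\ac_0$ is the kernel of the trace. By (\ref{eq:dual}), $\oc(r)$ is then a direct summand of $\ac$ too. As $\mathrm{Hom}(\oc(r),\oc)=0$, this summand lies in $\ac_0$, hence is a direct summand of $\ac_0$. In particular $\deg Z\geq2$. Suppose that $\deg Z\leq3$.
\begin{itemize}
\item If $\deg Z=2$, then $\ac=\oc\oplus\oc(r)$. Put $\bc=\oc$.
\item If $\deg Z=3$, then $\ac=\oc\oplus\oc(r)\oplus\oc(k)$ for some $k$. Taking first Chern classes in (\ref{eq:dual}) gives $2(r+k)=3r$, so $k=r/2$. Put $\bc=\oc\oplus\oc(r)$. This is closed under multiplication, since $\mathrm{Hom}(\oc(2r),\ac)=0$.
\end{itemize}
In both cases $\bc$ is a subalgebra and a direct summand of $\ac$, and $\ac/\bc$ is a line bundle of positive degree.

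The coordinates $x_{n-1}$, $x_n$ are sections of $\ac(1)$. Their images in $(\ac/\bc)(1)$ are two forms of positive degree, so they have a common zero $y\in\PP^{n-2}$, because $n-2\geq2$. Say $x_0(y)\neq0$. Then $x_{n-1}/x_0$ and $x_n/x_0$ lie in the proper subalgebra $\bc\otimes\CC(y)$ of $\ac\otimes\CC(y)$. But they generate the algebra $\ac\otimes\CC(y)$, since $\pi^{-1}(y)$ is a closed subscheme of the affine plane with these two coordinates. This is a contradiction. \epf

\begin{remark}
The statement is a special case of the bound $\deg Z\geq n-1$ which \cite{EFG} takes from Ran's work on multisecant lines (\cite{Ran}); for $Z$ supported on a linear space, see also Manolache (\cite{Ma}). The trace and duality are standard tools for finite covers, and the last step is the familiar argument for double structures on a linear space. We have not seen them combined in this way.
\end{remark}

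\begin{corollary}
\label{plus}
With notations as in \ref{not}, if $2s\leq c$ then $z\geq4$. If $\Delta\geq0$, then $z\geq4$ and $c\geq2s+4$; equivalently, $a\geq2m+4$.
\end{corollary}

\textbf{Proof.}
The bounds on $z$ follow from Lemma \ref{Z} and from Proposition \ref{four} applied to $F=E(s-c)$, for which $c_1(F)=2s-c\leq0$. If $\Delta\geq0$, then $(c-2s)^2=4z+\Delta\geq16$ by (\ref{eq:z}), and $c-2s\geq0$. \epf

\subsection{On $\PP^6$, a negative discriminant cannot exceed $-71$.}

The following lemma is a case of Schwarzenberger's conditions.

\begin{lemma}
\label{RR}
Assume $\Delta<0$. Then $-\Delta\geq12$. If $n=6$, then $-\Delta\geq71$ for $c$ odd and $-\Delta\geq80$ for $c$ even.
\end{lemma}

\textbf{Proof.}
Let $G$ be the twist of $E$ with $c_1(G)=-\varepsilon$, where $\varepsilon=1$ for $c$ odd and $\varepsilon=0$ for $c$ even. Put $q=c_2(G)$. Then $-\Delta=4q-\varepsilon$, so $q\geq1$. Let $\alpha$, $\beta$ be the roots of $x^2+\varepsilon x+q$. Riemann--Roch on a linear subspace $\PP^{2k}\subset\PP^n$ gives
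\begin{equation}
\label{eq:RR}
\chi\bigl(G|_{\PP^{2k}}(-k)\bigr)=\binom{\alpha+k}{2k}+\binom{\beta+k}{2k}
=\frac{2(-1)^k}{(2k)!}\prod_{j=0}^{k-1}(q+j^2+\varepsilon j).
\end{equation}
To check the second equality, let $x$ be $\alpha$ or $\beta$ and pair the factors of $(x+k)\cdots(x-k+1)$ by means of
$$
(x+j+\varepsilon)(x-j)=-(q+j^2+\varepsilon j).
$$
For $\varepsilon=1$ the pairs with $0\leq j<k$ use all the factors. For $\varepsilon=0$ the pairs with $1\leq j<k$ leave $x(x+k)$, whose sum over the two roots is $-2q$.

For $k=2$, (\ref{eq:RR}) shows that $12$ divides $q(q+1+\varepsilon)$. Hence $q\geq3+\varepsilon$ and $-\Delta\geq12$. Now let $n=6$ and take $k=3$.
\begin{itemize}
\item If $\varepsilon=1$, then $360$ divides $q(q+2)(q+6)$. So $q$ is even, and either $3\mid q$ or $9\mid q+2$. Below $18$ this leaves $q=6,12,16$, for which the product is prime to $5$. Hence $q\geq18$ and $-\Delta\geq71$.
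\item If $\varepsilon=0$, then $360$ divides $q(q+1)(q+4)$. Divisibility by $8$ requires $4\mid q$ or $8\mid q+1$, and divisibility by $9$ requires $9\mid q$ or $3\mid q+1$. Below $20$ this leaves $q=8$, for which the product is prime to $5$. Hence $q\geq20$ and $-\Delta\geq80$. \epf
\end{itemize}

\begin{corollary}
\label{minus}
If $n=6$ and $\Delta<0$, then $z\geq18$ and $a\geq13$.
\end{corollary}

\textbf{Proof.}
By (\ref{eq:z}), $4z\geq-\Delta\geq71$. By Corollary \ref{segre}, $a\leq11$ would give $-\Delta<65$, and $a=12$ would give $-\Delta<77$ with $c$ even. Both contradict Lemma \ref{RR}. \epf

\subsection{Conclusion.}
\label{concl}

\begin{theorem}
\label{thm}
A smooth fourfold $X\subset\PP^6$ which is not a complete intersection has $s\geq7$.
\end{theorem}

\textbf{Proof.}
By Corollaries \ref{plus} and \ref{minus}, $z>0$, so Lemma \ref{pos} gives $m^2\geq z+a\sqrt z$.

If $\Delta\geq0$, Corollary \ref{plus} yields $m^2\geq4+2(2m+4)$, that is $(m-6)(m+2)\geq0$. If $\Delta<0$, Corollary \ref{minus} yields $m^2>18+13\cdot4=70$. In both cases $s=m+1\geq7$. \epf

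\section{Subcanonical threefolds in $\PP^5$ on hypersurfaces of degree at most four.}
\label{secP5}

For $n=5$ the second inequality of Lemma \ref{pos} takes the place of the third.

\begin{theorem}
\label{P5}
A smooth subcanonical threefold $X\subset\PP^5$ which is not a complete intersection has $s\geq5$.
\end{theorem}

\textbf{Proof.}
We claim that $a\geq4$ and $z\geq4$. For $\Delta\geq0$ this is contained in Corollary \ref{plus}. For $\Delta<0$, Corollary \ref{segre} and Lemma \ref{RR} give $a^2\geq-\Delta\geq12$, so $a\geq4$. If moreover $c\neq2s$, then $4z=(c-2s)^2-\Delta\geq13$, so $z\geq4$; and if $c=2s$, then $z\geq4$ by Corollary \ref{plus}. This proves the claim.

Lemma \ref{pos} now gives $m^3\geq(a+m)z\geq4(m+4)$, which fails for $m=0,1,2,3$. Hence $s=m+1\geq5$. \epf

\section{Degrees up to $73$ in $\PP^6$.}

The degree bound can be read off from the estimates already obtained.

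\begin{theorem}
\label{thm2}
A smooth fourfold $X\subset\PP^6$ which is not a complete intersection has $d\geq74$.
\end{theorem}

\textbf{Proof.}
If $\Delta\geq0$, then (\ref{eq:z}), Corollary \ref{plus} and Theorem \ref{thm} give
$$
d=z+s(c-s)\geq4+s(s+4)\geq4+7\cdot11=81.
$$
If $\Delta<0$, then $c=a+2\geq15$ by Corollary \ref{minus}, and Lemma \ref{RR} gives
$$
4d=c^2-\Delta\geq225+71=4\cdot74.
$$
This proves the theorem, and completes the proof of Theorem \ref{main}. \epf

\begin{remark}
For $\Delta<0$ the bound is already contained in \cite{HS}. The eight cases treated separately in \cite{EF} have the invariants of complete intersections, hence $\Delta\geq0$, and the first half of the proof excludes them all at once. The lower bound on $s$ used in that half is a variant of an estimate in \cite[\S3]{EFG}, with Proposition \ref{four} in place of Ran's theorem.
\end{remark}

\begin{thebibliography}{99}

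\bibitem{BC} E. Ballico, L. Chiantini: \emph{On smooth subcanonical varieties of codimension 2 in $\PP^n$, $n\geq4$}, Ann. Mat. Pura Appl. 135 (1983), 99--118.

\bibitem{Ba1} W. Barth: \emph{Transplanting cohomology classes in complex-projective space}, Amer. J. Math. 92 (1970), 951--967.

\bibitem{Ba2} W. Barth: \emph{Some properties of stable rank-2 vector bundles on $\PP_n$}, Math. Ann. 226 (1977), 125--150.

\bibitem{EF} Ph. Ellia, D. Franco: \emph{On codimension two subvarieties of $\PP^6$}, arXiv:math/9909137. Published as \emph{On codimension two subvarieties of $\PP^5$ and $\PP^6$}, J. Algebraic Geom. 11 (2002), 513--533.

\bibitem{EF2} Ph. Ellia, D. Franco: \emph{On smooth divisors of a projective hypersurface}, arXiv:math/0406497.

\bibitem{EFG} Ph. Ellia, D. Franco, L. Gruson: \emph{Smooth divisors of projective hypersurfaces}, Comment. Math. Helv. 83 (2008), 371--385; arXiv:math/0507409.

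\bibitem{EP} G. Ellingsrud, Ch. Peskine: \emph{Sur les surfaces lisses de $\PP_4$}, Invent. Math. 95 (1989), 1--11.

\bibitem{Ha} R. Hartshorne: \emph{Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. 80 (1974), 1017--1032.

\bibitem{AG} R. Hartshorne: \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem{HS} A. Holme, M. Schneider: \emph{A computer aided approach to codimension 2 subvarieties of $\PP_n$, $n\geq6$}, J. Reine Angew. Math. 357 (1985), 205--220.

\bibitem{La} M. E. Larsen: \emph{On the topology of complex projective manifolds}, Invent. Math. 19 (1973), 251--260.

\bibitem{Ma} N. Manolache: \emph{Codimension two linear varieties with nilpotent structures}, Math. Z. 210 (1992), 573--579.

\bibitem{OSS} Ch. Okonek, M. Schneider, H. Spindler: \emph{Vector bundles on complex projective spaces}, Progress in Math. 3, Birkh\"auser, 1980.

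\bibitem{Ran} Z. Ran: \emph{On projective varieties of codimension 2}, Invent. Math. 73 (1983), 333--336.

\end{thebibliography}

\end{document}
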